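\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\trd}{tr.deg.}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[A short proof of mixed Ax-Schanuel with derivatives]{A short proof of Ax-Schanuel with derivatives for mixed period mappings}
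\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chiu's Ax-Schanuel theorem for jets of mixed period mappings, and of its formulation in terms of transcendence degree. Beyond standard Hodge theory, the main tools are the constant rank theorem and an elementary lemma on Lie algebras. The proof treats jets of all orders at once, and it uses neither an earlier Ax-Schanuel theorem nor differential Galois theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Ax \cite{Ax} showed that an excess of algebraic relations between holomorphic functions and their exponentials forces the functions to be linearly dependent over $\QQ$ modulo constants. Theorems of the same shape are known for the $j$-function (Pila-Tsimerman \cite{PT}), for Shimura varieties (Mok-Pila-Tsimerman \cite{MPT}), for pure period mappings (Bakker-Tsimerman \cite{BT}), and for mixed period mappings (Chiu \cite{C}, Gao-Klingler \cite{GK}). The first two of these papers also treat derivatives. Chiu \cite{Chiu} proved the version with derivatives for every mixed period mapping.

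The known proofs of Chiu's theorem deduce it from another Ax-Schanuel theorem, or go through o-minimal point counting. Here we prove it directly. The three results stated below are Theorem 1.2 and Corollaries 1.3 and 1.4 of \cite{Chiu}.

\subsection{Statement of results}
Fix an admissible graded-polarized variation of mixed $\ZZ$-Hodge structures (VMHS) $(\mc H,\mc W_\bullet,\mc F^\bullet,\mc Q)$ on a smooth irreducible quasiprojective complex variety $X$. Write $H_\eta$ for the fiber at a Hodge generic point $\eta$, and identify its lattice with $\ZZ^n$. We denote by $\Gamma\subset\GL_n(\ZZ)$ the monodromy group and by $\bG$ the \emph{algebraic monodromy group}, that is, the identity component of the $\QQ$-Zariski closure of $\Gamma$. Put $G=\bG(\CC)$. A subscript $u$ indicates a unipotent radical, and a superscript $+$ the identity component of a real Lie group. In the variety $\Fl$ of filtrations of $\CC^n$ of the same type as $\mc F^\bullet$, consider the orbits
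\[
D=\bG(\RR)^+\bG_u(\CC)\cdot H_\eta\ \subset\ \check D=G\cdot H_\eta .
\]
On the universal cover of $X$, the Hodge filtration defines a holomorphic map $\wt\phi:\wt X\to D$, equivariant under monodromy.

Choose a subgroup $\Gamma_1$ of finite index in $\GL_n(\ZZ)\cap\bG(\RR)^+$ for which $q:D\to\Gamma_1\backslash D$ is an unramified covering. Except in the two corollaries, we suppose that $\Gamma\subset\Gamma_1$. Then $\Gamma$ is Zariski dense in $G$, and $\wt\phi$ descends to the period mapping $\phi:X\to\Gamma_1\backslash D$.

\begin{definition}
Given $H\in D$ and a normal $\QQ$-subgroup $\bM$ of its Mumford-Tate group $\MT_H$, put $D(\bM)=\bM(\RR)^+\bM_u(\CC)\cdot H$. The \emph{weakly special subvarieties} of $X$ are the irreducible components of the sets $\phi^{-1}q(D(\bM))$ with $D(\bM)\subset D$.
\end{definition}

These sets are Zariski closed \cite[Corollary 6.7]{BBKT}, although we only need them to be closed analytic.

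For $k\geq0$, let $J_k(X,\check D)$ be the algebraic variety of $k$-jets of holomorphic germs from $X$ to $\check D$, with its projection $\pi_X$ to $X$. The group $G$ acts on it through $\check D$. For an irreducible subvariety $Z$ of $J_k(X,\check D)$, let $s_k(Z)$ be the dimension of the stabilizer in $G$ of a general point of $Z$. The $k$-jets of local liftings of $\phi$ to $D$ form a subset $W_k\subset J_k(X,\check D)$. Analytic subsets and submanifolds are allowed to be locally closed, and $U^{\Zar}$ denotes the Zariski closure of $U$.

\begin{thm}\label{main}
Suppose that an irreducible analytic subset $U\subset W_k$ satisfies
\begin{equation}\label{atyp}
\dim U^{\Zar}-\dim U<\dim G-s_k(U^{\Zar}).
\end{equation}
Then some proper weakly special subvariety of $X$ contains $\pi_X(U)$.
\end{thm}

For arbitrary $\Gamma$, let $X_0\to X$ be the finite \'etale cover defined by the finite index subgroup $\Gamma\cap\Gamma_1$ of $\Gamma$. The weakly special subvarieties of $X$ are then the images of those of $X_0$. For $y\in\wt X$ we regard the $k$-jet $J_{k,y}\wt\phi$ as a point of $J_k(X,\check D)$, and we let $W_{k,\Gamma}$ be the set of all these jets.

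\begin{cor}\label{anygamma}
For arbitrary $\Gamma$, Theorem \ref{main} holds with $W_{k,\Gamma}$ in place of $W_k$.
\end{cor}

\begin{cor}\label{coords}
Let $\lambda:B\to D$ be a $\Gamma_1$-translate of a branch of $\wt\phi$ on an open set $B\subset X$. Let $z$ and $w$ be systems of \'etale coordinates on Zariski open neighborhoods of $B$ in $X$ and of $\lambda(B)$ in $\check D$. For a holomorphic map $f:\Delta^d\to B$ from a polydisk, of generic rank $\rank(f)$, put $U=\{J_{k,x}\lambda: x\in f(\Delta^d)\}$. If
\[
\trd_\CC\CC\bigl(z\circ f,\ (\partial_z^\alpha(w\circ\lambda))\circ f:|\alpha|\leq k\bigr)<\rank(f)+\dim G-s_k(U^{\Zar}),
\]
then some proper weakly special subvariety of $X$ contains $f(\Delta^d)$.
\end{cor}

\subsection{Some recent literature on the proof}
Chiu \cite{Chiu} shows that, for large $k$, the set $G\cdot W_k$ is an algebraic principal bundle with an algebraic flat connection. For this he uses the definability of mixed period mappings, Scanlon's work on covering maps, and definable GAGA. He then applies the Ax-Schanuel theorem for principal connections of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{BCFN}, and descends to small $k$.

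Bakker and Tsimerman \cite{BT22} replace the jet bundle by the period torsor. They prove Ax-Schanuel for this torsor in two ways: by point counting, and by combining \cite[Theorem A]{BCFN} with Chiu's lemma that monodromy groups are sparse \cite[Lemma 3.3]{Chiu}. Baldi and Urbanik \cite{BU} construct the torsor through the Riemann-Hilbert correspondence, which removes o-minimality from the latter argument. This is the simplest earlier route that we know. Its main step is \cite[Theorem A]{BCFN}, which rests on the Galois theory of principal connections, Ax's argument with differential forms, and the Cartan structure equation.

\subsection{Strategy}
In Section \ref{matrices} we write the jets of $\wt\phi$ as algebraic functions of the point $x\in X$ and the period matrix $\Phi$. This lifts a piece of $U$ to a piece $L$ of the graph of $\Phi$. The Zariski closure $V$ of $L$, in the space of pairs $(x,A)$ with $A$ an invertible matrix, has dimension at most $\dim U^{\Zar}+s_k(U^{\Zar})$. We study the multivalued map
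\[
g=A\Phi^{-1}:V\to G .
\]
It equals $1$ on $L$, and its logarithmic derivative is algebraic.

The main step is in Section \ref{log}. Locally the image of $g$ is a manifold $S$. Its tangent space at $g(v)$, translated to the identity, depends algebraically on $v$ and is visibly constant on $L$. It is therefore constant on $V$, and this makes it a Lie algebra. By \eqref{atyp} it is a proper subalgebra, and it follows that $g$ takes values in a proper algebraic subgroup. In Section \ref{proofs} we conclude by observing that the monodromy matrices of $V$ are themselves values of $g$.

Thus the rank theorem replaces both Ax's argument and the structure equation. Since the monodromy is read off from $g$, there is no need to define Galois groups or $\nabla$-special subvarieties, or to compare them with their Hodge-theoretic counterparts.

Several ingredients come from earlier work. The passage to period matrices is due to Bakker and Tsimerman \cite{BT22}. The form $dg\,g^{-1}$ is the connection form of \cite{BCFN}, and the idea of confining it to a Lie subalgebra is theirs, following Ax \cite{Ax,Ax72}. The map $g$ is the group coordinate of Kowalski \cite{Kow}, who announces, with the proof to appear in joint work with Gogolok, that its local image is a piece of an analytic subgroup \cite[Theorem 4.1]{Kow}. Theorem \ref{core} is the infinitesimal form of that statement for linear groups. Lemma \ref{ws} is well known, and Lemma \ref{lie} is Chiu's sparsity lemma. Our contribution is the short proofs of Theorem \ref{core} and Lemma \ref{lie}, and the direct deduction of Theorem \ref{main} from them.

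\section{Period matrices attached to the mixed period mapping}\label{matrices}

We quote two standard theorems of Hodge theory. A \emph{tensor space} is a finite direct sum of spaces $(\QQ^n)^{\otimes a}\otimes((\QQ^n)^\vee)^{\otimes b}$. Tensor bundles of a vector bundle are defined in the same way.

\begin{thm}[{Deligne \cite[II.5.9]{Del70}, Kashiwara \cite{Kas}}]\label{RH}
The flat bundle $\mc H\otimes\mc O_{X^{\mathrm{an}}}$ is the analytification of an algebraic vector bundle $\mc E$ with a regular singular algebraic connection $\nabla$. Global flat sections of tensor bundles of $\mc E$ are algebraic, and so are the subbundles $\mc F^p$.
\end{thm}

\begin{thm}[Andr\'e, Deligne]\label{AD}
Let $\bM$ be the algebraic monodromy group of a VMHS on a smooth irreducible quasiprojective variety, and let $H$ be a Hodge generic fiber.
\begin{enumerate}
\item[(a)] The group $\bM$ is a normal subgroup of $\MT_H$.
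\item[(b)] The image of $\bM$ in $\GL(\Gr^W H)$ is semisimple. Hence $\bM_u$ is the kernel of the action on $\Gr^W H$, and $\bM_\CC$ has no nontrivial character.
\item[(c)] The period mapping on the universal cover takes values in the orbit $\bM(\RR)^+\bM_u(\CC)\cdot H$.
\end{enumerate}
\end{thm}

For (a) and (b) see \cite[Theorem 1 and its corollaries]{A} and \cite[\S4.2]{Del71}. Part (c) is what makes $\wt\phi$ land in $D$ in the first place; see \cite[Appendix A]{C} or \cite[\S7]{GK}.

By Chevalley's theorem \cite[Proposition 3.1]{Del82}, $\bM$ is the stabilizer in $\GL_n$ of a line in a tensor space. By (b) it acts trivially on that line. So \emph{every algebraic monodromy group is the stabilizer of a rational tensor}.

Each point of $X$ has an affine neighborhood $X'$ with \'etale coordinates $z_1,\dots,z_m$ and an algebraic frame $e=(e_1,\dots,e_n)$ of $\mc E$ adapted to $\mc F^\bullet$. Let $\wt X'$ be the preimage of $X'$ in $\wt X$. The \emph{period matrix} $\Phi:\wt X'\to\GL_n(\CC)$ has as its columns the flat coordinates of the $e_i$. Write $\nabla e=e\,\Omega$, where $\Omega=\sum\Omega_i\,dz_i$ is a matrix of algebraic $1$-forms on $X'$. Then
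\begin{equation}\label{Phi}
d\Phi=\Phi\,\Omega,\qquad \Phi(\delta y)=\gamma\,\Phi(y),\qquad \wt\phi=\Phi\cdot F_0 .
\end{equation}
Here $\delta$ is any deck transformation, $\gamma\in\Gamma$ is its monodromy, and $F_0\in\Fl$ is a fixed coordinate flag. Writing $\bar y\in X'$ for the image of $y\in\wt X'$, we define
\[
P=\{(\bar y,a\Phi(y)):y\in\wt X',\ a\in G\}\subset X'\times\GL_n(\CC)
\]
and
\[
\mu:P\to J_k(X,\check D),\qquad \mu(\bar y,a\Phi(y))=a\cdot J_{k,y}\wt\phi .
\]
The map $\mu$ is well defined by \eqref{Phi}.

\begin{lemma}\label{mu}
The set $P$ is Zariski closed and $\mu$ is a morphism. A nonempty fiber $\mu^{-1}(j)$ has the same dimension as the stabilizer of $j$ in $G$.
\end{lemma}

\begin{proof}
Let $t$ be a tensor with stabilizer $\bG$. It is fixed by $\Gamma$, so it defines a global flat section of a tensor bundle. By Theorem \ref{RH}, its coordinate vector $\tau=\Phi^{-1}t$ in the frame $e$ is regular on $X'$. Now $P=\{(x,A):A\tau(x)=t\}$, which is closed.

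By \eqref{Phi} we have $\partial^\alpha\Phi=\Phi R_\alpha$ with $R_\alpha$ regular on $X'$, since $\partial_i(\Phi R)=\Phi(\Omega_iR+\partial_iR)$ for any matrix $R$. If $(x,A)=(\bar y,a\Phi(y))$, the derivatives of $a\Phi$ at $y$ are therefore the matrices $AR_\alpha(x)$. So the jet $J_{k,y}(a\Phi)$ depends algebraically on $(x,A)$. Its image under the orbit morphism $\GL_n\to\Fl$ of $F_0$ is $\mu(x,A)$. Hence $\mu$ is a morphism.

Finally, $\mu$ is a $G$-equivariant map over $X$, and $G$ acts simply transitively on each fiber of $P\to X'$. Thus a nonempty fiber $\mu^{-1}(j)$ is a single free orbit of the stabilizer of $j$.
\end{proof}

\section{Ax-Schanuel for maps with algebraic logarithmic derivative}\label{log}

The following theorem produces a Lie subalgebra. The two lemmas after it lead from a proper subalgebra to a proper algebraic subgroup, and from there to a weakly special subvariety.

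\begin{thm}\label{core}
Let $V$ be a smooth irreducible complex variety with universal cover $\wt V$, and let $G\subset\GL_n(\CC)$ be any algebraic subgroup. Let $g:\wt V\to G$ be a holomorphic map such that $dg\,g^{-1}$ is the pullback of a matrix $\omega$ of algebraic $1$-forms on $V$. Suppose that $g=1$ on a connected complex submanifold $L\subset\wt V$ whose image in $V$ is Zariski dense. Then $\omega$ takes values in a Lie subalgebra $\mf h\subset\Lie G$ with
\[
\dim\mf h\leq\dim V-\dim L .
\]
\end{thm}

\begin{proof}
View $\omega_v$ as a linear map from the tangent space at $v$ to $\Lie G$. Its rank, which is that of $dg$, is maximal on a nonempty Zariski open subset of $V$, and hence at some point $v_0\in L$. By the constant rank theorem, $g$ maps a neighborhood $O$ of $v_0$ submersively onto a connected submanifold $S\subset G$ through $1$. Put $\mf h=T_1S$. As $g$ is constant on $L$, we have $\dim\mf h\leq\dim V-\dim L$. Moreover,
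\begin{equation}\label{gauss}
\im\omega_v=(T_{g(v)}S)\,g(v)^{-1}\qquad(v\in O).
\end{equation}

For $v\in L\cap O$ the right side is $\mf h$. The condition $\im\omega_v\subset\mf h$ is Zariski closed on $V$, and the image of $L\cap O$ is Zariski dense by the identity theorem. So $\omega$ takes values in $\mf h$ everywhere.

Comparing dimensions in \eqref{gauss}, we get $T_sS=\mf h s$ for all $s\in S$. For $\xi,\xi'\in\mf h$, the vector fields $s\mapsto\xi s$ and $s\mapsto\xi's$ on $G$ are thus tangent to $S$. So is their bracket, whose value at $1$ is $-[\xi,\xi']$. Hence $[\xi,\xi']\in\mf h$.
\end{proof}

\begin{lemma}\label{lie}
Let $G$ be a connected complex linear algebraic group with no nontrivial character. For every proper Lie subalgebra $\mf h$ of $\mf g=\Lie G$, there is an algebraic subgroup $N\subsetneq G$ with $\mf h\subset\Lie N$.
\end{lemma}

\begin{proof}
We may assume that $\mf h$ is a maximal proper subalgebra. Its normalizer in $G$ is an algebraic subgroup whose Lie algebra contains $\mf h$, so we are done unless $\mf h$ is an ideal. In that case $\mf h+\CC\xi$ is a subalgebra for every $\xi\in\mf g$. So $\mf h$ has codimension one, and it contains $[\mf g,\mf g]=\Lie\,[G,G]$. The connected commutative group $G/[G,G]$ has no nontrivial character, so it is a vector group. Take for $N$ the preimage of its hyperplane $\mf h/[\mf g,\mf g]$.
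\end{proof}

We return to the variation on $X$. The next lemma is a familiar consequence of Theorem \ref{AD}, see \cite[Corollary 2.9]{BT22}. We include a proof for completeness.

\begin{lemma}\label{ws}
Let $p:V\to X$ be a morphism from a smooth irreducible quasiprojective variety. If the monodromy group of $p^*\mc H$ is not Zariski dense in $G$, then $p(V)$ lies in a proper weakly special subvariety.
\end{lemma}

\begin{proof}
Lift $p$ to the universal covers. Let $\bM\subsetneq\bG$ be the algebraic monodromy group of the admissible variation $p^*\mc H$, and let $H\in D$ be a Hodge generic fiber of it. By Theorem \ref{AD}, $\bM$ is normal in $\MT_H$ and $\bM_u\subset\bG_u$. So $D(\bM)\subset D$, and by part (c), $p(V)$ lies in an irreducible component of $\phi^{-1}q(D(\bM))$. Suppose that this component is $X$, so that $\wt\phi(\wt X)\subset\Gamma_1D(\bM)$.

Let $T$ be a tensor space containing a tensor with stabilizer $\bM$, and put $I=T^{\bM}$. Recall that a rational subspace of $T$ is a mixed Hodge substructure exactly when it is stable under the Mumford-Tate group. By normality, $I$ is a substructure for $H$. As $\bM$ fixes $I$ pointwise, $I$ is a substructure, with one and the same Hodge filtration $F_I$, for every point of $D(\bM)$. Choose $\gamma\in\Gamma_1$ with $H_\eta\in\gamma D(\bM)$. Then $\gamma I$ is stable under $\MT_{H_\eta}\supset\bG$. Since $\gamma\in\bG(\QQ)$, it follows that $I=\gamma I$ is $\bG$-stable.

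Thus $I$ defines a subvariation on $X$. On $\wt X$ its Hodge filtration takes values in the countable set $\Gamma_1F_I$, so it is constant. Therefore $\Gamma$ acts on $I$ by automorphisms of a graded-polarized mixed $\ZZ$-Hodge structure. There are only finitely many of these, because they act faithfully on $\Gr^WI$, where they preserve a lattice and a positive definite form. As $\Gamma$ is Zariski dense in the connected group $\bG$, this group acts trivially on $I$. Hence $\bG\subset\bM$, a contradiction.
\end{proof}

\section{Proofs of main theorem and corollaries}\label{proofs}

\begin{thm}[Theorem \ref{main}]
If $U\subset W_k$ is an irreducible analytic subset with $\dim U^{\Zar}-\dim U<\dim G-s_k(U^{\Zar})$, then some proper weakly special subvariety of $X$ contains $\pi_X(U)$.
\end{thm}

\begin{proof}
Choose a smooth point of $U$, and take $X'$ as in Section \ref{matrices} around its projection. Since $q$ is a covering, near this point $W_k$ consists of the jets of a single local lifting, which is a $\Gamma_1$-translate of a branch of $\wt\phi$. Translating $U$ by an element of $\Gamma_1$ changes neither the hypothesis nor the conclusion. So we may assume that $U$ has a nonempty open subset
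\[
U_0=\{J_{k,y}\wt\phi:y\in Y\},
\]
where $Y\subset\wt X'$ is a connected submanifold of dimension $\dim U$ that embeds in $X'$. As $U$ is irreducible, a closed analytic subset of $J_k(X,\check D)$ containing a nonempty open part of $U_0$ contains $U$. In particular $U_0^{\Zar}=U^{\Zar}$.

Let $L=\{(\bar y,\Phi(y)):y\in Y\}\subset P$, and let $V$ be the smooth locus of the irreducible variety $L^{\Zar}\subset P$. Replacing $Y$ by a small ball in it, which does not change $L^{\Zar}$, we may assume that $L\subset V$. Since $\mu(L)=U_0$, the morphism $\mu$ maps $V$ dominantly to $U^{\Zar}$. Lemma \ref{mu} and the hypothesis give
\begin{equation}\label{dim}
\dim V-\dim L\leq\dim U^{\Zar}+s_k(U^{\Zar})-\dim U<\dim G .
\end{equation}

Let $p:V\to X'$ and $A:V\to\GL_n(\CC)$ be the projections. Identify the ball $L$ with one of its lifts to the universal cover $\wt V$, and let $\wt p:\wt V\to\wt X'$ be the lift of $p$ that carries $L$ to $Y$. Put
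\[
g=A\cdot(\Phi\circ\wt p)^{-1}:\wt V\to G .
\]
The values lie in $G$ because $V\subset P$. We have $g=1$ on $L$, and by \eqref{Phi},
\[
dg\,g^{-1}=(dA-A\,p^*\Omega)\,A^{-1},
\]
which is algebraic on $V$. By Theorem \ref{core} and \eqref{dim}, this form takes values in a proper Lie subalgebra of $\Lie G$. By Theorem \ref{AD}(b) and Lemma \ref{lie}, it takes values in $\Lie N$ for an algebraic subgroup $N\subsetneq G$. The map $\wt V\to N\backslash G$, $v\mapsto Ng(v)$, then has zero differential. It is therefore constant, and $g(\wt V)\subset N$.

Let $\delta$ be a deck transformation of $\wt V$, with monodromy $\gamma$, and let $v\in L$. By \eqref{Phi},
\[
\gamma^{-1}=g(v)\gamma^{-1}=g(\delta v)\in N .
\]
So the monodromy group of $p^*\mc H$ lies in $N$. By Lemma \ref{ws}, $p(V)$ lies in a proper weakly special subvariety $Z$. The closed analytic set $\pi_X^{-1}(Z)$ contains $U_0$, and hence $U$.
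\end{proof}

\begin{proof}[Proof of Corollary \ref{anygamma}]
The pullback of the variation to $X_0$ has the same $\bG$ and $D$, and its monodromy lies in $\Gamma_1$. The map
\[
\nu:J_k(X_0,\check D)=X_0\times_XJ_k(X,\check D)\to J_k(X,\check D)
\]
is finite \'etale and preserves stabilizers. The image under $\nu$ of the set $W_k(X_0)$ attached to $X_0$ contains $W_{k,\Gamma}$. So $\nu^{-1}(U)\cap W_k(X_0)$ has an irreducible component $U'$ of dimension $\dim U$, and $\nu(U')$ contains a nonempty open subset of $U$. Hence $\nu((U')^{\Zar})=U^{\Zar}$, and $U'$ satisfies \eqref{atyp}. By Theorem \ref{main}, $U'$ projects into a proper weakly special subvariety of $X_0$. The image of this subvariety in $X$ is proper and closed, and it contains $\pi_X(U)$ because $U$ is irreducible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coords}]
The functions $z$ and $\partial_z^\alpha w$, $|\alpha|\leq k$, are \'etale coordinates on a Zariski open subset of $J_k(X,\check D)$ containing $U$. So the transcendence degree in the statement is $\dim U^{\Zar}$. The map $\zeta\mapsto J_{k,f(\zeta)}\lambda$ has the same rank as $f$ at every point. It therefore sends some nonempty open subset of $\Delta^d$ onto a connected submanifold $U'$ of dimension $\rank(f)$, and $(U')^{\Zar}=U^{\Zar}$ by the identity theorem. A $\Gamma_1$-translate of $U'$ lies in $W_{k,\Gamma}$ and satisfies \eqref{atyp}. By Corollary \ref{anygamma}, a proper weakly special subvariety contains $\pi_X(U')$. By the identity theorem it contains $f(\Delta^d)$.
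\end{proof}

\end{document}
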